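\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Intersecting families in twisted Grassmann graphs]{A short proof of the Erd\H{o}s--Ko--Rado theorem for twisted Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's Erd\H{o}s--Ko--Rado theorem for the twisted Grassmann graphs. The bound comes from Lagrange interpolation, and the extremal families are found by counting in the neighborhood of a vertex.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Ko and Rado \cite{EKR} proved that, for large $v$, a family of $d$-subsets of a $v$-set which pairwise share at least $t$ points has maximum size only when the same $t$ points lie in all of its members.
Wilson \cite{Wilson} established the exact range of $v$ by an eigenvalue argument within Delsarte's theory \cite{Delsarte73}.
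The analogue for subspaces is due to Hsieh \cite{Hsieh}, Frankl and Wilson \cite{FW} and Tanaka \cite{Tanaka06}.
It describes the largest vertex sets of the Grassmann graph $J_q(v,d)$ whose \emph{width}, the greatest distance between two members, is at most $d-t$.
Tanaka \cite{Tanaka12} solved the same problem for the \emph{twisted Grassmann graphs} $\tilde J_q(2d+1,d)$ of van Dam and Koolen \cite{DK}.
His proof, the only one we know of, takes the bound from a matrix constructed and analyzed in \cite{FW}.
It takes the case of equality from the classification of descendents in \cite[Theorem 8.20]{Tanaka11}, which rests on the work of Brouwer et al.~\cite{BGKM}, on the theory of Leonard systems, and on a convexity theorem.

This note replaces both ingredients by direct arguments.
Apart from textbook facts, we use only the theorem of \cite{DK} that $\tilde J_q(2d+1,d)$ is distance-regular with the intersection array of $J_q(2d+1,d)$.
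In \S\ref{sec:bound} we define the Frankl--Wilson matrix by interpolation.
Its entries are never computed, and its positivity follows from a geometric series.
The same interpolation shows how many neighbors a vertex has in an extremal family.
In \S\ref{sec:twisted} we compare these numbers with a partition of each neighborhood into cliques, and this identifies the family.
The result, for all $q$, $d$ and $t$, is Theorem \ref{main}.

\section{An interpolation approach for graphs with Grassmann parameters}\label{sec:bound}

Fix a prime power $q$ and integers $0<t<d$, and write
\[
	[n]=\frac{q^n-1}{q-1},\qquad w=d-t,\qquad N=\gauss{2d+1-t}{d-t}_q .
\]
The vertices of $J_q(2d+1,d)$ are the $d$-subspaces of $\mathbb F_q^{2d+1}$, and the distance between $x$ and $y$ is $d-\dim x\cap y$.
In this section $\Gamma$ is any distance-regular graph with the same intersection array, with vertex set $X$ and distance $\partial$.
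Let $A_i$ be its distance-$i$ matrix and put $A=A_1$.
Recall from \cite[\S4.1]{BCN} that $A$ has exactly $d+1$ distinct eigenvalues $\theta_0>\dots>\theta_d$, that each $A_i$ is a polynomial in $A$, and that these eigenvalues, these polynomials and $|X|$ depend only on the array.
Let $E_j$ be the orthogonal projection onto the $\theta_j$-eigenspace, and let $\mu_j$ be the eigenvalue of $A_d$ on that space.
The image of $E_0$ consists of the constant vectors.

The values
\begin{equation}\label{eigenvalues}
	\theta_j=q^{j+1}[d-j][d+1-j]-[j],\qquad
	\mu_j=(-1)^jq^{d(d-j)+\binom j2}[d+1-j]
\end{equation}
are well known \cite{Delsarte76,BCN,LW}.
We recall the standard derivation, since it also supplies an example that we shall need.
Work in $J_q(2d+1,d)$.
For a subspace $v$ of dimension $s\leqslant d$, let $\chi_v$ be the characteristic vector of the set of vertices containing $v$.
Then
\begin{equation}\label{star}
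	(A\chi_v)_x=\begin{cases}
		q[d-s][d+1] & \text{if } v\subseteq x,\\
		[d-s+1] & \text{if } \dim x\cap v=s-1,\\
		0 & \text{otherwise,}
	\end{cases}
\end{equation}
while $(A_d\chi_v)_x$ is $q^{d(d-s)}[d+1-s]$ if $x\cap v=0$, and is zero otherwise.
With $\theta_s$ as in \eqref{eigenvalues}, and by M\"obius inversion in the second case, these counts read
\begin{align*}
	A\chi_v&=\theta_s\chi_v+[d-s+1]\sum_{v'\subset v,\ \dim v'=s-1}\chi_{v'},\\
	A_d\chi_v&=q^{d(d-s)}[d+1-s]\sum_{v'\subseteq v}(-1)^{\dim v'}q^{\binom{\dim v'}2}\chi_{v'}.
\end{align*}
So if $U_s$ is the span of the $\chi_v$ with $\dim v\leqslant s$, then $A$ and $A_d$ act on $U_s/U_{s-1}$ as the scalars in \eqref{eigenvalues} with $j=s$.
As $U_d$ is the whole space, this proves \eqref{eigenvalues}, and it also gives $E_jU_s=0$ for $j>s$.
Our example is the set $Z$ of vertices of $J_q(2d+1,d)$ containing a fixed $t$-subspace.
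It induces $J_q(2d+1-t,w)$, it has size $N$ and width $w$, and its characteristic vector is annihilated by $E_{t+1},\dots,E_d$.

We need \eqref{eigenvalues} only for the signs of the $\mu_j$ and for two estimates.
For $0\leqslant l<d$ we have
\begin{equation}\label{decay}
	\theta_l-\theta_{l+1}=q^l[2d+1-2l],\qquad
	\left|\frac{\mu_l}{\mu_{l+1}}\right|=q^{d-l}\frac{[d+1-l]}{[d-l]}\geqslant 6.
\end{equation}
(The ratio equals $q(q+1)$ if $l=d-1$, and exceeds $q^3$ otherwise.)
The first formula shows that each gap $\theta_l-\theta_{l+1}$ is at least twice the next one.

Now let $p$ be the polynomial of degree at most $t-1$ with
\[
	p(\theta_i)=-1/\mu_i\qquad(1\leqslant i\leqslant t).
\]
These values alternate in sign, so $p$ has $t-1$ zeros and its degree is exactly $t-1$.
Fix $j$ with $t<j\leqslant d$, and put $\delta_l=\theta_l-\theta_j>0$ for $1\leqslant l\leqslant t$.
Summing gaps gives $\delta_l\geqslant2\delta_{l+1}$ for $l<t$.
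By Lagrange's formula,
\[
	\mu_jp(\theta_j)=-\sum_{i=1}^t\frac{\mu_j}{\mu_i}\prod_{\substack{1\leqslant l\leqslant t\\ l\ne i}}\Bigl(1-\frac{\delta_i}{\delta_l}\Bigr)^{-1}.
\]
Here $|1-\delta_i/\delta_l|$ is at least $1$ if $l>i$, and at least $1-2^{l-i}$ if $l<i$.
Since $\prod_{k\geqslant1}(1-2^{-k})\geqslant\frac12(1-\frac14-\frac18-\cdots)=\frac14$, it follows from \eqref{decay} that
\begin{equation}\label{small}
	|\mu_jp(\theta_j)|\leqslant4\sum_{i=1}^t6^{i-j}<\frac45\qquad(t<j\leqslant d).
\end{equation}
Thus the eigenvalues $\lambda_j=1+\mu_jp(\theta_j)$ of the matrix
\[
	M=I+A_d\,p(A)
\]
are zero for $1\leqslant j\leqslant t$ and positive for $t<j\leqslant d$.

Let $Y\subseteq X$ be nonempty, of width at most $w$, and with characteristic vector $\chi$.
For any polynomial $r$ of degree at most $k$, the triangle inequality gives
\begin{equation}\label{support}
	(A_d\,r(A))_{xy}=0\qquad\text{if }\partial(x,y)<d-k.
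\end{equation}
Hence $M$ agrees with $I$ on $Y\times Y$, so that
\[
	|Y|=\chi^{\mathsf T}M\chi=\frac{\lambda_0}{|X|}|Y|^2+\sum_{j=t+1}^d\lambda_j\|E_j\chi\|^2 .
\]
The number $\lambda_0/|X|$ is the same for every $\Gamma$, and the example $Z$ shows that it equals $1/N$.
We have proved the following.

\begin{lem}\label{bound}
If $Y\subseteq X$ is nonempty and has width at most $w$, then $|Y|\leqslant N$, with equality exactly when $E_j\chi=0$ for all $j>t$. \qed
\end{lem}

Suppose next that $|Y|=N$.
We show that, seen from a nearby vertex, $Y$ has the same distance distribution as $Z$.
Fix $i$, and choose a polynomial $f$ of degree at most $t-1$ such that $A_iE_j=\mu_jf(\theta_j)E_j$ for $1\leqslant j\leqslant t$.
Since $\deg p=t-1$, we may write $f=r-\beta p$, where $\beta$ is a scalar and $\deg r\leqslant t-2$ (so $r=0$ if $t=1$).
Then $A_i-\beta I-A_d\,r(A)$ annihilates $E_1,\dots,E_t$.
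By Lemma \ref{bound} it therefore maps $\chi$ to a constant vector, with entries $\alpha$ say.
As $E_0\chi$ has entries $N/|X|$, neither $\alpha$ nor $\beta$ depends on $\Gamma$ or $Y$.
A vertex $x$ which lies in $Y$ or has a neighbor in $Y$ is within distance $w+1$ of every member of $Y$.
For such $x$, \eqref{support} gives $(A_d\,r(A)\chi)_x=0$, and so
\[
	(A_i\chi)_x=\alpha+\beta\chi_x .
\]
The numbers $\alpha+\beta$ and $\alpha$ can thus be read off from $Z$.
Taking $i=1$, where \eqref{star} applies, and $i=w$, we obtain:

\begin{lem}\label{counts}
Let $Y\subseteq X$ have size $N$ and width at most $w$.
Then each vertex of $Y$ has $q[w][d+1]$ neighbors in $Y$ and is at distance $w$ from some vertex of $Y$.
Each vertex outside $Y$ has either $0$ or $[w+1]$ neighbors in $Y$. \qed
\end{lem}

We comment on the origin of these ideas.
The proof of Lemma \ref{bound} follows the scheme of \cite{Wilson,FW}, and $M-I$ is the matrix of \cite{FW} up to a scalar; what differs is its definition and the estimate \eqref{small}.
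Tanaka \cite{Tanaka13} proved the uniqueness of such matrices and expanded them in a split basis, which in our notation consists of matrices of the form $A_d\,r(A)$.
For other descriptions of Wilson's matrix for sets, see \cite{GG,Linz}.
The regularity in Lemma \ref{counts} is a special case of the complete regularity of descendents proved in \cite{BGKM}.

\section{The extremal families in twisted Grassmann graphs}\label{sec:twisted}

Let $H$ be a hyperplane of $V=\mathbb F_q^{2d+1}$, and put
\[
	X_1=\{x\leqslant V:\dim x=d+1,\ x\not\subseteq H\},\qquad X_2=\{x\leqslant H:\dim x=d-1\}.
\]
The graph $\Gamma=\tilde J_q(2d+1,d)$ on $X=X_1\cup X_2$ joins two subspaces when they are at distance $2$ in the metric $\dim x+\dim y-2\dim x\cap y$.
By \cite{DK} it is distance-regular with the intersection array of $J_q(2d+1,d)$, so \S\ref{sec:bound} applies.
The metric is at most $2\partial$, and $X_2$ induces $J_q(2d,d-1)$, whence
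\begin{equation}\label{distance}
	\partial(x,y)=d-1-\dim x\cap y\qquad(x,y\in X_2).
\end{equation}
For a $(t-1)$-subspace $u$ of $H$, let $Y_u=\{x\in X_2:u\subseteq x\}$.
This set induces $J_q(2d+1-t,w)$; it is connected and has size $N$ and width $w$.

We shall use the cliques given by the partial linear space of \cite{DK}.
For a $d$-subspace $c$ of $V$, let
\[
	K_c=\begin{cases}
		\{z\in X_1:c\subset z\} & \text{if } c\not\subseteq H,\\
		\{z\in X_1:c\subset z\}\cup\{z\in X_2:z\subset c\} & \text{if } c\subseteq H.
	\end{cases}
\]
Each $K_c$ is a clique of size $[d+1]$, and each vertex lies in $[d+1]$ of them.
An edge $xz$ lies in exactly one: $c=x\cap z$ if $x,z\in X_1$, $c=x+z$ if $x,z\in X_2$, and $c=x\cap H$ if $x\in X_1$, $z\in X_2$.
So the neighborhood of a vertex $x$ is partitioned into $[d+1]$ cliques $K_c\setminus\{x\}$ of size $q[d]$, which we call the \emph{columns} at $x$.

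From now on let $Y$ have size $N$ and width at most $w$.
Given $x\in Y$, let $S$ be the set of its neighbors in $Y$, and put $a=q[w]=[w+1]-1$.
By Lemma \ref{counts}, we have $|S|=a[d+1]$, and every neighbor of $x$ outside $S$ has exactly $a$ neighbors in $S$.
Call a column \emph{full} if it is contained in $S$.
Being a clique, a column which is not full contains at most $a$ vertices of $S$.
But $a$ is the average over all columns.
So if no column is full, then each contains exactly $a$ vertices of $S$, and a neighbor of $x$ outside $S$ finds all of its $S$-neighbors in its own column.
In other words:

\begin{lem}\label{columns}
Suppose that no column at $x\in Y$ is full.
Then every column meets $S$, and two adjacent vertices in different columns are either both in $S$ or both outside $S$. \qed
\end{lem}

We first rule out $x\in Y\cap X_1$.
The columns at such an $x$ correspond to the hyperplanes $c$ of $x$; call the $q[d]$ columns with $c\ne x\cap H$ \emph{ordinary}.
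A vertex $z$ in an ordinary column $c$ has at least $q$ neighbors in any other column $c'$.
Indeed, there are $q$ subspaces other than $x$ strictly between $c'$ and $x+z$.
All of them are such neighbors, except for $(x+z)\cap H$ when $c'=x\cap H$, and in that case $c\cap H\in X_2$ serves instead.

Let $m$ be the number of full columns.
Since $mq[d]\leqslant|S|\leqslant q[d-1][d+1]<q[d]^2$, we have $m<[d]$, so at least $[d]$ ordinary columns are not full.
Each of these has a vertex outside $S$, and at least $qm$ of the $a$ neighbors of that vertex in $S$ lie in the full columns.
Such a column therefore contains at most $a-qm$ vertices of $S$.
Summing over all columns, we get
\[
	|S|\leqslant a[d+1]+m(q[d]-a)-[d]qm=|S|-ma .
\]
Hence $m=0$, and Lemma \ref{columns} applies.
An ordinary column $c$ now has vertices both in $S$ and outside $S$.
Yet all of its vertices are adjacent to $c\cap H$, which lies in the column $x\cap H$.
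This contradicts Lemma \ref{columns}, and we conclude that
\[
	Y\subseteq X_2 .
\]

Now take any $x\in Y$.
Every column at $x$ meets $X_1$, so none is full.
The neighbors of $x$ in $X_2$ are partitioned into the \emph{rows}
\[
	R_h=\{z\in X_2:h\subset z,\ z\ne x\},
\]
where $h$ runs over the hyperplanes of $x$.
A row is a clique of size $q[d+1]$, so it meets at least two columns.
By Lemma \ref{columns} it is contained in $S$ or disjoint from $S$.
Thus $S$ is the union of exactly $[w]$ rows.

To identify these rows, use Lemma \ref{counts} to choose $y\in Y$ with $\partial(x,y)=w$, and put $u(x)=x\cap y$.
By \eqref{distance}, $\dim u(x)=t-1$.
Suppose $R_h\subseteq S$, and let $z\in R_h$ be spanned by $h$ and a vector of $H$ outside $x+y$.
Then $z\cap y=h\cap y=h\cap u(x)$.
This space has dimension at least $t-1$ because $z,y\in Y$, and hence $u(x)\subseteq h$.
As exactly $[w]$ hyperplanes of $x$ contain $u(x)$, it follows that
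\begin{equation}\label{local}
	\text{a neighbor of $x$ lies in $Y$ if and only if it lies in $Y_{u(x)}$.}
\end{equation}

Finally, let $x,x'\in Y$ be adjacent.
By \eqref{local}, the hyperplanes of $x+x'$ which belong to $Y$ are precisely those containing $u(x)$, so their intersection is $u(x)$.
By symmetry it is also $u(x')$.
Thus $u(x')=u(x)$.
Since $Y_{u(x)}$ is connected, repeated use of \eqref{local} gives $Y_{u(x)}\subseteq Y$, and both sets have size $N$.
Together with Lemma \ref{bound}, this proves Tanaka's theorem.

\begin{thm}[\cite{Tanaka12}]\label{main}
Let $q$ be a prime power and let $0<t<d$.
A nonempty set of vertices of $\tilde J_q(2d+1,d)$ of width at most $d-t$ has at most $\gauss{2d+1-t}{d-t}_q$ elements.
The sets attaining this bound are exactly the sets $\{x\in X_2:u\subseteq x\}$, where $u$ is a $(t-1)$-dimensional subspace of $H$. \qed
\end{thm}

\end{document}
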